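\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tn}{{\mathbb T}^{2n}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\CI}{{\mathcal C}^\infty}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

\title[The probabilistic Weyl law for quantized tori]
{An elementary proof of the probabilistic Weyl law for quantized tori}
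\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Christiansen--Zworski Weyl law for small
Gaussian perturbations of quantized functions on the $2n$-dimensional
torus. The logarithm of the characteristic polynomial is written as an
average over wave packets, and each wave packet is handled by an
elementary inequality for the logarithm. No symbol calculus and no
Grushin problem is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}
\label{int}

Following work of Hager--Sj\"ostrand \cite{HS} on $\RR^n$,
Christiansen--Zworski \cite{CZ} showed that a tiny random perturbation
of a quantized function on the torus obeys a Weyl law on average.
Vogel \cite{Vo} gave a second proof, with a better remainder, valid with
probability close to one. Related laws were then obtained for K\"ahler
manifolds by Oltman \cite{Ol}, for rough symbols by No\"el \cite{No},
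and for random potentials by Bertoni \cite{Bt}. The proofs in
\cite{CZ} and \cite{Vo} both split off the small singular values of the
unperturbed matrix, by a Schur complement or a Grushin problem. Counting
those singular values, and evaluating the contribution of the others,
requires a functional calculus for exotic or rescaled
pseudodifferential operators. Here we give a proof in which neither the
splitting nor the calculus appears.

Let $\tn = \RR^{2n}/\ZZ^{2n}$, with Lebesgue measure $dw$ of total
volume one. To $f \in \CI(\tn)$ one associates $N^n \times N^n$ matrices
$f_N$ by replacing the exponentials in the Fourier series of $f$ with
finite Weyl operators -- see \eqref{eq:fN}. Let $Q_N$ be an
$N^n\times N^n$ matrix whose entries are independent standard complex
Gaussians. Eigenvalues are counted with algebraic multiplicity.

\begin{thm}
Let $f \in \CI(\tn)$ and let $\Omega \subset \CC$ be an open set with
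smooth boundary. Assume that for some $1 < \kappa \leq 2$, uniformly
for $z$ in a neighbourhood of $\partial\Omega$,
\begin{equation}
\label{eq:cond}
\vol \{ w \in \tn : |f(w) - z| \leq t \} = \cO(t^\kappa) \,, \quad
0 \leq t \ll 1 \,.
\end{equation}
Let $p \geq p_0 > n/2 + 1$ and $\beta < (\kappa-1)/2$. Then there is a
constant $C$ such that, with probability $1 - \cO(N^{-\infty})$,
\begin{equation}
\label{eq:prob}
\Big| \, \# \big( \Spec(f_N + N^{-p} Q_N) \cap \Omega \big)
- N^n \vol f^{-1}(\Omega) \Big| \leq C N^{n-\beta} \,.
\end{equation}
In particular,
\begin{equation}
\label{eq:mean}
\EE \, \# \big( \Spec(f_N + N^{-p} Q_N) \cap \Omega \big)
= N^n \vol f^{-1}(\Omega) + \cO(N^{n-\beta}) \,.
\end{equation}
\end{thm}

\noindent
{\bf Remark.} The theorem of \cite{CZ} is \eqref{eq:mean} for simply
connected $\Omega$, $p_0 > n + 1/2$ and $\beta < (\kappa-1)/(\kappa+1)$.
It is contained in the one above, because $n + 1/2 \geq n/2 + 1$ and
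$\kappa + 1 > 2$. (Uniformity in \eqref{eq:cond} is implicit in
\cite{CZ} and explicit in \cite{Vo}.) As in \cite{CZ}, lower order terms
are allowed: the same proof works if a deterministic matrix of norm
$\cO(1/N)$ is added to $f_N$. The exponent $(\kappa-1)/2$ and the
formulation with high probability are due to Vogel \cite[\S 2]{Vo}, who
reaches that exponent up to a power of $\log N$ and also treats other
ensembles. Our contribution is the proof.

\medskip

To see the idea, put $M = f_N + N^{-p} Q_N$. In \S \ref{qot} we write
down unit vectors $e_w$, $w \in \tn$, which resolve the identity and are
approximate eigenvectors of $M$ and $M^*$, with eigenvalues $f(w)$ and
$\overline{f(w)}$. If they were exact eigenvectors we would have
\[
\begin{split}
N^{-n} \log |\det (M - z)| & =
\int_{\tn} \big\la \tfrac12 \log \big( (M-z)^*(M-z) \big) e_w , e_w
\big\ra \, dw \\
& \text{``$=$''} \int_{\tn} \log |f(w) - z| \, dw \,,
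\end{split}
\]
and the Weyl law would follow by applying the Laplacian in $z$.
Lemma \ref{l:log} shows that the error in the integrand is at most a
constant times $N^{-1}|f(w)-z|^{-2} \log ( 2 + \|(M-z)^{-1}\| )$. The
resolvent enters only through its logarithm, so the very crude bounds of
\S \ref{rmt} are all that we need from probability. The pieces are put
together in \S \ref{pot}.

Several of the ingredients have a history. Counting eigenvalues through
$\log|\det(M-z)|$ is the method of Girko \cite{Gi} and of
\cite{HS,Vo,Ol}. That the noise serves to bound the smallest singular
value from below is a principle found in Guionnet--Wood--Zeitouni
\cite{GWZ} and Vogel--Zeitouni \cite{VZ}. Estimating traces by coherent
states goes back to Berezin \cite{Be} and Lieb \cite{Li}, and the second
order expansion in Lemma \ref{l:log} is in the spirit of the Szeg\H{o}
type estimates of Laptev--Safarov \cite{LS}. We do not use any of these
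results, and the proof below is complete as it stands.

Throughout, $\|\bullet\|$ is the Euclidean norm or the corresponding
operator norm, $\cL$ is Lebesgue measure on $\CC$, and
$\log_+ = \max(\log, 0)$. Constants $C$ never depend on $N$.

\section{Quantization of tori and wave packets}
\label{qot}

Let $\ZZ_N^n = (\ZZ/N\ZZ)^n$. For $k = (\ell, m) \in \ZZ^{2n}$ define a
unitary operator on $\ell^2(\ZZ_N^n) \simeq \CC^{N^n}$ by
\[
W_k u(j) \defeq e^{\pi i \la \ell, 2j + m \ra / N} u(j+m) \,, \qquad
W_k^* = W_{-k} \,.
\]
The quantization of \cite{CZ}, written in the orthonormal basis used in
\cite[\S 2.3]{CZ}, is
\begin{equation}
\label{eq:fN}
f(w) = \sum_{k \in \ZZ^{2n}} \hat f(k) e^{2\pi i \la k, w \ra}
\ \longmapsto \
f_N \defeq \sum_{k \in \ZZ^{2n}} \hat f(k) W_k \,.
\end{equation}
Thus $f_N^* = (\bar f)_N$, and both $\sup|f|$ and $\|f_N\|$ are at most
$R \defeq \sum_k |\hat f(k)|$.

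\begin{lem}
\label{l:wave}
There are unit vectors $e_w \in \ell^2(\ZZ_N^n)$, piecewise constant in
$w \in \tn$, such that for every matrix $T$
\begin{equation}
\label{eq:trace}
N^{-n} \tr T = \int_{\tn} \la T e_w, e_w \ra \, dw \,,
\end{equation}
and for every $f \in \CI(\tn)$, with $C$ depending only on $f$,
\begin{equation}
\label{eq:quasi}
\begin{gathered}
\| (f_N - f(w)) e_w \| + \| (f_N - f(w))^* e_w \| \leq C N^{-1/2} \,, \\
| \la (f_N - f(w)) e_w, e_w \ra | \leq C N^{-1} \,.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
We translate and modulate a tent function of width $\sqrt N$. Put
\[
G(j) \defeq \max \big( 0, 1 - N^{-1/2} \dist(j, N\ZZ^n) \big) \,, \qquad
g \defeq G / \|G\| \,.
\]
For $v = (y, \xi) \in \ZZ_N^{2n}$ let
$U_v u(j) \defeq e^{2\pi i \la \xi, j \ra / N} u(j - y)$, and set
$e_w \defeq U_v g$, where $v = \lfloor N w \rfloor$ coordinatewise.
Each $v$ corresponds to a cube of volume $N^{-2n}$. Summing first in
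$\xi$ and then in $y$ gives
$\sum_v U_v g(j) \overline{U_v g(j')} = N^n \delta_{jj'}$, and this is
\eqref{eq:trace}.

Next we claim that
\begin{equation}
\label{eq:g}
\| (W_k - 1) g \| \leq C |k|^2 N^{-1/2} \,, \qquad
| \la (W_k - 1) g, g \ra | \leq C |k|^4 N^{-1} \,.
\end{equation}
Indeed, $G$ has Lipschitz constant $N^{-1/2}$, and each point of its
support has a representative with $|j| \leq \sqrt N$. Hence
\[
| (W_k - 1) G(j) | \leq |G(j+m) - G(j)| +
| e^{\pi i \la \ell, 2j+m \ra / N} - 1 | \, G(j)
\leq C |k|^2 N^{-1/2} \,.
\]
The left side vanishes for all but $\cO(N^{n/2})$ values of $j$, while
$\|G\|^2 \geq N^{n/2}/C$. This proves the first bound. The reflection
$j \mapsto -j$ fixes $g$ and conjugates $W_k$ to $W_k^*$, so
$\la W_k g, g \ra$ is real. Therefore
$\la (W_k - 1) g, g \ra = - \frac12 \| (W_k - 1) g \|^2$, which proves
the second.

From the definitions, $W_k U_v = e^{2\pi i \la k, v \ra / N} U_v W_k$,
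and so
\[
(f_N - f(v/N)) \, U_v g = U_v \sum_k \hat f(k)
e^{2\pi i \la k, v \ra / N} (W_k - 1) g \,.
\]
Here $U_v$ is unitary, $\sum_k |k|^4 |\hat f(k)| < \infty$, and
$f(w) - f(v/N) = \cO(1/N)$. Using \eqref{eq:g} in this identity, for $f$
and for $\bar f$, we obtain \eqref{eq:quasi}.
\end{proof}

\section{Two facts about random matrices}
\label{rmt}

Both estimates in the next lemma are standard. The first is the usual net
bound, as in \cite[\S 4.4]{Ve}. The second is a rough form of an estimate
of Sankar--Spielman--Teng \cite{SST}; we get it by averaging over a
single entry, a device familiar from Aizenman--Molchanov \cite{AM}.

\begin{lem}
\label{l:rm}
Let $Q = (q_{ij})$ be a $d \times d$ matrix with independent entries of
law $\pi^{-1} e^{-|q|^2} d\cL(q)$. For every deterministic matrix $A$ and
all $t, \delta > 0$,
\[
\PP ( \|Q\| > t ) \leq 9^{4d} e^{-t^2/4} \,, \qquad
\EE \, \| (A + \delta Q)^{-1} \| \leq 3 d^2 / \delta \,.
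\]
\end{lem}

\begin{proof}
A maximal $\frac14$-separated subset $\Lambda$ of the unit sphere of
$\CC^d$ has at most $9^{2d}$ points, by comparison of volumes, and
$\|Q\| \leq \max_{x, y \in \Lambda} |\la Qx, y \ra| + \frac12 \|Q\|$.
Each $\la Qx, y \ra$ is a standard complex Gaussian, so its modulus
exceeds $t/2$ with probability $e^{-t^2/4}$. This gives the first
estimate.

The matrix $A + \delta Q$ is almost surely invertible. Fix all entries of
$Q$ except $q_{ji}$. By Cramer's rule the $(i,j)$ entry of the inverse is
$c / (c \, \delta q_{ji} + c')$, with $c, c'$ independent of $q_{ji}$.
So it is either zero or of the form $\delta^{-1} (q_{ji} - \zeta)^{-1}$,
and for every $\zeta \in \CC$
\[
\EE \, |q_{ji} - \zeta|^{-1} \leq 1 + \frac1\pi
\int_{|q - \zeta| < 1} \frac{d\cL(q)}{|q - \zeta|} = 3 \,.
\]
The norm of a matrix is at most the sum of the moduli of its entries,
and the second estimate follows.
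\end{proof}

\section{Proof of Theorem}
\label{pot}

Everything rests on the following deterministic estimate.

\begin{prop}
\label{p:det}
Let $f \in \CI(\tn)$, $K > 0$ and $1 \leq \theta \leq 2$. There is a
constant $C$ such that, if $\| M - f_N \| \leq K/N$, $|z| \leq K$ and
$z \notin \Spec M$, then
\begin{multline*}
\Big| N^{-n} \log |\det(M - z)| - \int_{\tn} \log |f(w) - z| \, dw \Big|
\\ \leq C N^{-\theta/2} \log \big( 2 + \| (M - z)^{-1} \| \big)
\int_{\tn} \frac{dw}{|f(w) - z|^{\theta}} \,,
\end{multline*}
whenever the last integral is finite.
\end{prop}

We first show how it implies the theorem.

\begin{proof}[Proof of Theorem]
Choose $1 < \theta < \kappa$ and $\epsilon > 0$ with
$(\theta - 1)/2 - \epsilon \geq \beta$, and put
\[
\delta = N^{-p} \,, \qquad M = f_N + \delta Q_N \,, \qquad
r = N^{-1/2} \,.
\]
We may take $N$ large. About $\delta$ we use only that
$e^{-N^\epsilon} \leq \delta \leq N^{-p_0}$, and all estimates are
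uniform in that range.

Since $2 p_0 - 2 > n$, Lemma \ref{l:rm} with $t = N^{p_0 - 1}$ shows that
\begin{equation}
\label{eq:ev1}
\| M - f_N \| \leq 1/N
\end{equation}
with probability $1 - \cO(N^{-\infty})$. In that case $\Spec M$ and
$f(\tn)$ lie in $\{ |z| \leq R + 1 \}$. To prove \eqref{eq:prob} we can
therefore replace $\Omega$ by $\Omega \cap \{ |z| < R + 2 \}$, which we
may assume to be nonempty. The new boundary $\Gamma$ lies in the union
of a circle and a compact part of the old boundary. So it is covered by
$\cO(1/r)$ discs of radius $r$ centred on $\Gamma$, and \eqref{eq:cond}
holds near $\Gamma$ (trivially so near the circle).

Let $\Gamma_s \defeq \{ z : \dist(z, \Gamma) \leq s \}$. The same discs,
with radius $3r$, cover $\Gamma_{2r}$. Hence
\begin{equation}
\label{eq:tube}
\cL(\Gamma_{2r}) \leq C r \,, \qquad
\vol f^{-1}(\Gamma_{2r}) \leq C r^{\kappa - 1} \leq C N^{-\beta} \,.
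\end{equation}
Also, as $\theta < \kappa$, for $z \in \Gamma_{2r}$ we have
\begin{equation}
\label{eq:theta}
\int_{\tn} \frac{dw}{|f(w) - z|^\theta} =
\theta \int_0^\infty \vol \{ |f - z| \leq t \} \, t^{-\theta - 1} dt
\leq C \,.
\end{equation}

Let $X$ be the mean value of $\| (M - z)^{-1} \|$ over $\Gamma_{2r}$ with
respect to $\cL$. Lemma \ref{l:rm} gives
$\EE X \leq 3 N^{2n} e^{N^\epsilon}$, so by Markov's inequality
\begin{equation}
\label{eq:ev2}
X \leq e^{2 N^\epsilon}
\end{equation}
with probability $1 - \cO(N^{-\infty})$. We show that \eqref{eq:ev1} and
\eqref{eq:ev2} imply \eqref{eq:prob}.

Fix $0 \leq \chi \in \CIc(\{ |z| < 1 \})$ with integral one. Let
$\varphi_-$ and $\varphi_+$ be the convolutions of $r^{-2} \chi(z/r)$
with the indicator functions of $\Omega \setminus \Gamma_r$ and
$\Omega \cup \Gamma_r$ respectively. Then
\[
0 \leq \varphi_- \leq {\mathbf 1}_\Omega \leq \varphi_+ \leq 1 \,, \qquad
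\varphi_\pm = {\mathbf 1}_\Omega \ \text{ off } \Gamma_{2r} \,, \qquad
|\Delta \varphi_\pm| \leq C r^{-2} {\mathbf 1}_{\Gamma_{2r}} \,.
\]
For $\varphi \in \CIc(\CC)$ we have
$2\pi \varphi(\lambda) = \int \Delta\varphi(z) \log|\lambda - z| \,
d\cL(z)$, and therefore
\begin{multline}
\label{eq:green}
N^{-n} \sum_{\lambda \in \Spec M} \varphi(\lambda)
- \int_{\tn} \varphi(f(w)) \, dw \\
= \frac1{2\pi} \int_\CC \Delta\varphi(z) \Big( N^{-n} \log|\det(M - z)|
- \int_{\tn} \log|f(w) - z| \, dw \Big) d\cL(z) \,.
\end{multline}
Take $\varphi = \varphi_\pm$. By Proposition \ref{p:det} and
\eqref{eq:theta}, and then by concavity of the logarithm,
\eqref{eq:tube} and \eqref{eq:ev2}, the modulus of \eqref{eq:green} is
at most
\[
\begin{split}
C r^{-2} N^{-\theta/2} \int_{\Gamma_{2r}}
\log \big( 2 + \| (M - z)^{-1} \| \big) \, d\cL(z)
& \leq C r^{-1} N^{-\theta/2} \log(2 + X) \\
& \leq C N^{-(\theta - 1)/2 + \epsilon} \leq C N^{-\beta} \,.
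\end{split}
\]
By \eqref{eq:tube},
$\int \varphi_\pm(f(w)) \, dw = \vol f^{-1}(\Omega) + \cO(N^{-\beta})$.
The number of eigenvalues in $\Omega$ lies between
$\sum \varphi_-(\lambda)$ and $\sum \varphi_+(\lambda)$, so
\eqref{eq:prob} follows. Since $M$ has only $N^n$ eigenvalues, the
exceptional event contributes $\cO(N^{-\infty})$ to the expectation, and
we also get \eqref{eq:mean}.
\end{proof}

The proposition comes from a lemma about one matrix and one vector.

\begin{lem}
\label{l:log}
Let $B$ be an invertible matrix and $S = (B^*B)^{1/2}$. Suppose that a
unit vector $e$ satisfies
\[
\| (B - 1) e \| \leq \eta \,, \qquad \| (B^* - 1) e \| \leq \eta \,,
\qquad | \la (B - 1) e, e \ra | \leq \eta^2 \,.
\]
Then
\[
| \la (\log S) e, e \ra | \leq 6 L \min(\eta, \eta^2) \,, \qquad
L \defeq 1 + \log_+ \| B^{-1} \| \,.
\]
\end{lem}

\begin{proof}
Every eigenvalue $s$ of $S$ satisfies $1 + \log_+(1/s) \leq L$. In
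particular $-L \leq \log S \leq S - 1$. As
$\la (S - 1) e, e \ra \leq \|Be\| - 1 \leq \eta$, this settles the case
$\eta \geq 1$. It remains to prove the bound $6 L \eta^2$.

For all $s > 0$,
\[
0 \leq s - 1 - \log s \leq \big( \tfrac12 + \log_+(1/s) \big) (s - 1)^2 \,.
\]
For $s \geq 1$ this is Taylor's formula, and for $s = 1 - x < 1$ it reads
$\sum_{j \geq 2} x^j / j \leq x^2 ( \frac12 + \sum_{j \geq 1} x^j / j )$.
Adding $\frac12 (s - 1)^2$ and diagonalizing $S$, we get
\begin{equation}
\label{eq:op}
0 \leq \tfrac12 (S^2 - 1) - \log S \leq L (S - 1)^2 \,.
\end{equation}
We evaluate the two polynomials on $e$. First,
\[
| \la (S^2 - 1) e, e \ra | =
\big| 2 \Re \la (B - 1) e, e \ra + \| (B - 1) e \|^2 \big|
\leq 3 \eta^2 \,.
\]
Second, $(S + 1)(S - 1) = B^*(B - 1) + (B^* - 1)$, while
$\| (S + 1)^{-1} \| \leq 1$ and
$\| (S + 1)^{-1} B^* \| = \| S (S + 1)^{-1} \| \leq 1$. Hence
\begin{equation}
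\label{eq:abs}
\| (S - 1) e \| \leq \| (B - 1) e \| + \| (B^* - 1) e \| \leq 2 \eta \,.
\end{equation}
Now \eqref{eq:op} gives
$| \la (\log S) e, e \ra | \leq \frac32 \eta^2 + 4 L \eta^2
\leq 6 L \eta^2$.
\end{proof}

The estimate \eqref{eq:abs} is essentially a rank one case of Kittaneh's
extension \cite{Ki} of the Araki--Yamagami inequality \cite{AY}.

\begin{proof}[Proof of Proposition \ref{p:det}]
Put $T = \frac12 \log \big( (M - z)^* (M - z) \big)$, so that
$\tr T = \log |\det(M - z)|$. Since $|f - z|^{-\theta}$ is integrable,
so is $\log|f - z|$, and $b \defeq f(w) - z$ is nonzero for almost every
$w$. For such $w$ let
\[
B = (M - z)/b \,, \qquad e = e_w \,, \qquad
\eta = C_0 N^{-1/2} |b|^{-1} \,.
\]
Then $B - 1 = (M - f(w))/b$. By \eqref{eq:quasi} and
$\| M - f_N \| \leq K/N$,
\[
\| (B - 1) e \| + \| (B^* - 1) e \| \leq \frac{C}{N^{1/2} |b|} \,, \qquad
| \la (B - 1) e, e \ra | \leq \frac{C}{N |b|}
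\leq \frac{C (R + K)}{N |b|^2} \,,
\]
where we used $|b| \leq R + K$. So Lemma \ref{l:log} applies with $C_0$
depending only on $f$ and $K$. We have $\log S = T - \log|b|$,
$\| B^{-1} \| \leq (R + K) \| (M - z)^{-1} \|$ and
$\min(\eta, \eta^2) \leq \eta^\theta$. Thus
\[
\big| \la T e_w, e_w \ra - \log |f(w) - z| \big| \leq
C N^{-\theta/2} \,
\frac{\log ( 2 + \| (M - z)^{-1} \| )}{|f(w) - z|^{\theta}} \,.
\]
Integrating in $w$ and using \eqref{eq:trace} proves the proposition,
and with it the theorem.
\end{proof}

\noindent
{\bf Remark.} The almost sure convergence conjectured in \cite{CZ}, and
proved in \cite{Vo} under a volume condition, follows in the same way for
every $f \in \CI(\tn)$ and $p > n/2 + 1$. For a fixed nonzero
$\varphi \in \CIc(\CC)$, the measure
$|\Delta\varphi(z)| \big( \int |f(w) - z|^{-1} dw \big) d\cL(z)$ is
finite by Fubini's theorem. Let $X$ be the mean of $\| (M - z)^{-1} \|$
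for this measure, and take $\theta = 1$, $\epsilon = 1/4$. Then
\eqref{eq:ev1} and \eqref{eq:ev2} again hold with probability
$1 - \cO(N^{-\infty})$, and they imply that \eqref{eq:green} is
$\cO(N^{-1/4})$. By the Borel--Cantelli lemma, applied to a countable
dense set of $\varphi$'s, the measures
$N^{-n} \sum_{\lambda \in \Spec M} \delta_\lambda$ almost surely converge
weakly to $f_*(dw)$.

\end{document}
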